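\documentclass[10pt]{iopart}
\begin{document}

\title{Fits to $xF_3$ moments and infrared renormalons beyond the next-to-next-to-leading order: the drift of $\alpha_s$ and of the twist-4 term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In fits to the CCFR'97 $xF_3$ data the parameter $A_2'$ of the infrared renormalon model shrinks with the order of perturbation theory and is compatible with zero at the next-to-next-to-leading order. We prove that in fits to the $Q^2$-slopes of the moments $A_2'$ drifts in one direction and does not stop at zero. For the odd moments $3\le n\le13$ in full QCD, the fitted $\alpha_s$ decreases and $A_2'$ increases at every step from LO to N$^3$LO, whatever the data and the range of $Q^2$. Two-sided bounds on the steps are given. The drift is extended to arbitrary orders for widely spaced high moments and, in the large-$\beta_0$ limit at weak coupling, for all moments. The work is analytical and contains no new fit to data.
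\end{abstract}

The CCFR'97 data on $\nu N$ deep-inelastic scattering \cite{CCFR} were analysed by Kataev, Parente and Sidorov \cite{KPS,KPSlong} at the leading (LO), next-to-leading (NLO) and next-to-next-to-leading order (NNLO). For the parameter of the infrared renormalon (IRR) model of the $1/Q^2$ term they obtained
\begin{equation}
A_2'=-0.340\pm0.059,\quad -0.125\pm0.053,\quad -0.013\pm0.051~{\rm GeV}^2
\label{kps}
\end{equation}
respectively, with $\alpha_s(M_Z)=0.119$ at NNLO. They summarized this as a decrease of $|A_2'|$ with the order. Their approximate N$^3$LO fit gave a positive value, which the data could not resolve \cite{KPS3}. Similar trends have since been seen in $F_2$ and in global fits \cite{MRST,BB,MSHT} and in the Bjorken sum rule \cite{Bj}. It is generally understood that fitted power terms absorb missing higher orders \cite{Beneke,NZ}, and the link between the two can be used to resum the series \cite{Kronfeld}. To our knowledge, however, the direction of the trend in a simultaneous fit of $\alpha_s$ and $A_2'$ has only been found numerically, one data set and one order at a time. Here we derive its sign and bound its size for arbitrary data.

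Let $M_n(Q^2)=\int_0^1x^{n-1}F_3\,dx$, with target mass corrections removed. The IRR model \cite{DW} adds the term $-c_nA_2'/Q^2$ to $\ln M_n$, where
\begin{equation}
c_n=-\tilde C(n)=n+4-4S_1(n)-\frac{2}{n+1}-\frac{4}{n+2},\qquad S_1(n)=\sum_{j=1}^n\frac1j .
\end{equation}
As in Ref.~\cite{KPS}, terms of order $1/Q^4$ are dropped. The twist-2 part evolves with the physical kernel \cite{vNV},
\begin{equation}
-\frac{d\ln M_n}{d\ln Q^2}=\sum_{k\ge0}K_k(n)\,a_s^{k+1},\qquad a_s=\frac{\alpha_s(Q^2)}{4\pi},
\end{equation}
in the $\overline{MS}$ scheme at $\mu=Q$. In terms of the anomalous dimensions $\gamma^{(k)}$ and the coefficient functions $C^{(k)}$,
\begin{eqnarray}
K_k=\gamma^{(k)}+\sum_{j=1}^{k}\beta_{k-j}\ell_j,\qquad \ell_1=C^{(1)},\qquad \ell_2=2C^{(2)}-(C^{(1)})^2,\nonumber\\
\ell_3=3C^{(3)}-3C^{(1)}C^{(2)}+(C^{(1)})^3 .
\label{kernel}
\end{eqnarray}
Our $\gamma^{(k)}$ are half of those of Ref.~\cite{KPSlong}.

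The data are the slopes $D_n=\langle-d\ln M_n/d\ln Q^2\rangle$ for a finite set of moments. The average may be taken over any range of $Q^2$, with any non-negative weight common to all $n$. Thus $D_n$ can be a derivative at one point, or a finite difference between two scales. At N$^N$LO the prediction is
\begin{equation}
T^{(N)}_n=\sum_{k=0}^NK_k(n)I_k(\alpha)-c_nA_2'J,\qquad I_k=\langle a_s^{k+1}\rangle,\quad J=\langle Q^{-2}\rangle .
\label{model}
\end{equation}
Here $\alpha$ is the coupling at a reference scale, and it is run with the same $\beta$-function at all orders. Each $I_k$ increases with $\alpha$ and vanishes at $\alpha=0$. The parton distributions have dropped out.

By a \emph{fit} we mean a solution $(\alpha^{(N)},A^{(N)})$ for $(\alpha,A_2')$, with $\alpha>0$, of
\begin{equation}
\sum_n\phi_n\big(D_n-T_n^{(N)}\big)=0,\qquad \sum_n\psi_n\big(D_n-T_n^{(N)}\big)=0 .
\label{fit}
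\end{equation}
The vectors $\phi,\psi$ are the same at all orders. We require $\phi_n\psi_m-\phi_m\psi_n\ge0$ for all $n<m$, with at least one strict inequality. The extraction of both parameters from two moments is one example. Least squares with weights $w_n>0$ is another, if the Jacobian is taken at a fixed reference order and coupling. In that case
\begin{equation}
\phi_n=w_n\sum_kK_k(n)\,dI_k/d\alpha,\qquad \psi_n=w_nc_n ,
\label{lsq}
\end{equation}
and the requirement follows from Eq.~(\ref{cond}) below. Equations (\ref{fit}) are not linearized in $\alpha$.

The main new ingredient is a sign property of the $2\times2$ determinants $[X,Y]_{nm}=X_nY_m-X_mY_n$. Such arguments are familiar in the theory of total positivity \cite{Karlin}. The property we need at order $N$ is that, for all $n<m$,
\begin{equation}
[K_k,c]_{nm}>0\quad(0\le k\le N),\qquad [K_k,K_N]_{nm}>0\quad(0\le k<N).
\label{cond}
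\end{equation}
When it holds we write $\sigma_{kN}(n,m)=[K_k,K_N]_{nm}/[K_k,c]_{nm}$.

\medskip
\noindent{\bf Lemma 1.} {\it Suppose that (\ref{cond}) holds and that the fit of order $N-1$ exists. Then the fit of order $N$ exists and is unique, and
\begin{equation}
\alpha^{(N)}<\alpha^{(N-1)},\qquad A^{(N)}-A^{(N-1)}=\sigma_N\,I_N(\alpha^{(N)})/J>0 .
\label{step}
\end{equation}
The number $\sigma_N$ lies between the smallest and the largest of the $\sigma_{kN}(n,m)$, $k<N$.}

\medskip
\noindent{\it Proof.} Define
\begin{equation}
[X,Y]=(\phi\cdot X)(\psi\cdot Y)-(\psi\cdot X)(\phi\cdot Y)=\sum_{n<m}[\phi,\psi]_{nm}[X,Y]_{nm},
\end{equation}
where the second form is the Cauchy--Binet identity. The inequalities (\ref{cond}) therefore hold for this bracket too. Since $[K_N,c]\ne0$, Eqs.~(\ref{fit}) are equivalent to $[D-T,c]=[D-T,K_N]=0$, that is, to
\begin{eqnarray}
\sum_{k\le N}[K_k,c]\,I_k(\alpha)=[D,c],\label{e1}\\
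A_2'J\,[K_N,c]=[D,K_N]-\sum_{k<N}[K_k,K_N]\,I_k(\alpha).\label{e2}
\end{eqnarray}
The fit of order $N-1$ obeys (\ref{e1}) without its last term, and it obeys (\ref{e2}) unchanged. The left side of (\ref{e1}) increases from zero and exceeds $[D,c]$ at $\alpha^{(N-1)}$. Hence there is exactly one root, and it is smaller than $\alpha^{(N-1)}$.

Put $d_k=I_k(\alpha^{(N-1)})-I_k(\alpha^{(N)})>0$. Subtracting the equations of the two orders gives
\begin{eqnarray}
[K_N,c]\,I_N(\alpha^{(N)})=\sum_{k<N}[K_k,c]\,d_k,\nonumber\\
(A^{(N)}-A^{(N-1)})J\,[K_N,c]=\sum_{k<N}[K_k,K_N]\,d_k .
\end{eqnarray}
Dividing the second line by the first gives (\ref{step}), with $\sigma_N$ a positively weighted mean of the $\sigma_{kN}(n,m)$. \hfill$\Box$

\medskip
The data do not appear in (\ref{cond}), so it can be checked once and for all. Table 1 contains the input for $F_3^{\nu+\bar\nu}$ with $n_f=4$. The three-loop results are those of Ref.~\cite{RV}. The four-loop valence anomalous dimension is the sum of Eqs.~(3.2) and (3.3) of Ref.~\cite{MRUVV}; the four-loop splitting functions are now known in full \cite{GMSY}. We use $\beta_0=25/3$, $\beta_1=154/3$ and $\beta_2=406.352$.

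\begin{center}
{\small
\begin{tabular}{||c|r|r|r|r|r|r||}
\hline
$n$&3&5&7&9&11&13\\ \hline
$\gamma^{(1)}$&50.391&67.452&78.666&87.234&94.233&100.175\\
$\gamma^{(2)}$&430.83&570.45&669.14&746.73&811.14&866.40\\
$\gamma^{(3)}$&4373.0&5530.6&6242.4&6787.1&7237.1&7623.8\\
$C^{(1)}$&1.66667&7.74815&12.72249&16.91524&20.54831&23.76238\\
$C^{(2)}$&$-$12.715&95.409&223.898&358.587&494.188&628.454\\
$C^{(3)}$&$-$992.20&851.84&3967.71&7879.04&12319.77&17128.12\\ \hline
$K_0$&5.55556&8.08889&9.78095&11.05820&12.08581&12.94606\\
$K_1$&64.280&132.020&184.687&228.194&265.469&298.195\\
$K_2$&281.32&2058.05&3705.01&5207.13&6583.81&7855.02\\
$K_3$&$-$20634&22084&71230&121456&171076&219492\\
$c_n$&$-$1.63333&$-$1.03810&$-$0.06587&1.12049&2.44613&3.86994\\ \hline
$c/K_0$&$-$0.2940&$-$0.1283&$-$0.0067&0.1013&0.2024&0.2989\\
$10^2c/K_1$&$-$2.541&$-$0.786&$-$0.036&0.491&0.921&1.298\\
$10^3c/K_2$&$-$5.806&$-$0.504&$-$0.018&0.215&0.372&0.493\\ \hline
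\end{tabular}}
\end{center}
{{\bf Table 1.} The kernels of Eq.~(\ref{kernel}) and their input. The $C^{(3)}$ differ from those in Table 2 of the preprint \cite{KPSlong}, which are reproduced if $n_f^2$ is replaced by $n_f$ in the expressions of Ref.~\cite{RV}.}

\begin{center}
\begin{tabular}{||c|r|r|r|r|r||}
\hline
$(n,m)$&(3,5)&(5,7)&(7,9)&(9,11)&(11,13)\\ \hline
$\sigma_{01}$&28.7&21.1&16.2&13.2&11.1\\ \hline
$\sigma_{02}$&1230&1023&852&731&642\\
$\sigma_{12}$&639&596&524&460&410\\ \hline
$10^{-3}\sigma_{03}$&38.9&37.4&34.2&31.4&29.0\\
$10^{-3}\sigma_{13}$&27.8&29.1&27.8&26.1&24.3\\
$10^{-3}\sigma_{23}$&15.9&17.5&17.6&17.0&16.2\\ \hline
\end{tabular}
\end{center}
{{\bf Table 2.} The ratios $\sigma_{kN}=\Delta(K_N/K_k)/\Delta(c/K_k)$ for neighbouring moments, obtained from Table 1.}

\medskip
\noindent{\bf Theorem 1.} {\it Take four-flavour QCD and any two or more of the moments $n=3,5,\dots,13$. For any data for which the LO fit exists,
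\begin{eqnarray}
\alpha^{\rm LO}>\alpha^{\rm NLO}>\alpha^{\rm NNLO}>\alpha^{\rm N^3LO},\nonumber\\
A^{\rm LO}<A^{\rm NLO}<A^{\rm NNLO}<A^{\rm N^3LO}.
\label{main}
\end{eqnarray}
The steps of $A_2'$ are given by (\ref{step}) with
\begin{equation}
11.0<\sigma_1<28.7,\qquad 409<\sigma_2<1231,\qquad 15800<\sigma_3<39000 .
\label{sig}
\end{equation}
The couplings solve $I_0+\sum_{k=1}^Nr_kI_k=[D,c]/[K_0,c]$, where}
\begin{equation}
17.2<r_1<20.1,\qquad 326<r_2<415,\qquad 6530<r_3<8290 .
\label{r}
\end{equation}

\noindent{\it Proof.} For $k=0,1,2$, Table 1 shows that $K_k>0$ and that $c/K_k$ increases with $n$. Thus $[K_k,c]_{nm}>0$. For any $n<m$, the ratio $\sigma_{kN}(n,m)$ is a mean of the entries of Table 2, with the positive weights $\Delta(c/K_k)$. This gives $[K_k,K_N]_{nm}>0$ and the bounds (\ref{sig}).

By (\ref{e1}), $r_k=[K_k,c]/[K_0,c]$. This is a positively weighted mean of the ratios $[K_k,c]_{nm}/[K_0,c]_{nm}$. Each of these is the intercept, at zero abscissa, of the line through two of the points $(c_n/K_0(n),\,K_k(n)/K_0(n))$. The points form a concave polygon, because the slopes $\sigma_{0k}$ in Table 2 decrease. The smallest intercept therefore belongs to the pair $(3,13)$, and the largest to $(3,5)$ or $(11,13)$. For these three pairs the intercepts are:
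\begin{center}
\begin{tabular}{llll}
$k=1$:&17.25,&20.00,&19.73;\\
$k=2$:&326.4,&412.3,&414.8;\\
$k=3$:&6534,&7722,&8286.
\end{tabular}
\end{center}
This proves (\ref{r}). It also proves $[K_3,c]_{nm}>0$, the last of the conditions (\ref{cond}). Lemma 1 now gives (\ref{main}). \hfill$\Box$

\medskip
The theorem also fixes the sign of the truncation bias in ordinary least squares, where the Jacobian is not frozen. Suppose that the data are described exactly at some order $N_0\le3$. A stationary point of $\chi^2$ at another order $N\le3$ solves (\ref{fit}), with the vectors (\ref{lsq}) evaluated at that point. With the same vectors, the fit of order $N_0$ returns the true parameters. Hence for $N<N_0$ least squares overestimates $\alpha_s$ and underestimates $A_2'$, and for $N>N_0$ it does the reverse.

As an illustration, take the slopes at $Q^2=20$~GeV$^2$ and let the NNLO fit give $\alpha_s(Q^2)=0.22$, which corresponds roughly to $\alpha_s(M_Z)=0.119$. Eq.~(\ref{sig}) then puts the step of $A_2'$ from NLO to NNLO between $0.043$ and $0.133$~GeV$^2$. The step in Eq.~(\ref{kps}) is $0.11$~GeV$^2$. For the next order, with $a_N=\alpha_s^{(N)}(Q^2)/4\pi$, we have
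\begin{equation}
(a_2-a_3)\big[1+r_1(a_2+a_3)+r_2(a_2^2+a_2a_3+a_3^2)\big]=r_3a_3^4 .
\end{equation}
The difference $a_2-a_3$ grows with $r_3$ and falls with $r_1$ and $r_2$. The extreme values in (\ref{r}) and (\ref{sig}) give
\begin{eqnarray}
0.0034<\alpha_s^{\rm NNLO}(Q^2)-\alpha_s^{\rm N^3LO}(Q^2)<0.0048,\nonumber\\
0.027~{\rm GeV}^2<A^{\rm N^3LO}-A^{\rm NNLO}<0.069~{\rm GeV}^2 .
\label{pred}
\end{eqnarray}
The first shift amounts to about $0.001$ in $\alpha_s(M_Z)$. The second shows that if $A_2'$ vanishes at NNLO, then $|A_2'|$ must grow again at N$^3$LO. The monotonic quantity is $A_2'$ with its sign.

We now go beyond N$^3$LO, first in full QCD. Soft-gluon resummation implies that $K_k(n)$ is a polynomial in $\ln n$, up to terms that vanish as $n\to\infty$. Its leading term is $4C_F\beta_0^k\ln^{k+1}n/(k+1)$; see Eqs.~(2.11)--(2.17) of Ref.~\cite{vNV}.

\medskip
\noindent{\bf Theorem 2.} {\it For every $N$ there is an $n_0$ with the following property. If all moments exceed $n_0$, and each is at least twice the preceding one, then (\ref{step}) holds at every order up to $N$, for any data for which the LO fit exists.}

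\medskip
\noindent{\it Proof.} For large $n$ we have $K_k>0$ and $c_n/K_k\sim{\rm const}\cdot n/\ln^{k+1}n$. This ratio increases when $n$ is at least doubled. For $j<k$, the ratio $K_k/K_j$ equals a rational function of $\ln n$, growing like a positive multiple of $\ln^{k-j}n$, plus an error $o(\ln^{k-j-1}n)$. From $n$ to $m\ge2n$ the rational function gains at least ${\rm const}\cdot\ln^{k-j-1}m$, which exceeds the errors. So (\ref{cond}) holds at every order up to $N$. \hfill$\Box$

\medskip
To reach all moments at all orders we use the single chain of fermion loops on which the IRR model is built. In this large-$\beta_0$ limit \cite{Beneke} one multiplies the gluon propagator by $(-\mu^2e^{5/3}/k^2)^u$. The calculation is known in other forms \cite{DW,DMW,MMS}, but we need one suited to inequalities.

Take the antisymmetric part of the forward amplitude for transverse currents, in the Feynman gauge. Put $\omega=1/x$, so that the Born term is $\omega/(1-\omega)$, and let $h=2/[(1-u)(2-u)]$. In the vertex and box graphs, give the Feynman parameter $s$ to the struck quark and $(1-s)z$ to the gluon. The denominators then combine to $Q^2s(1-s)(1-z\omega)$, and the $s$-integrals are Beta functions. In units of $C_Fa_s(\mu^2e^{5/3}/Q^2)^u/u$, the self-energy, the two vertices and the box give
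\begin{eqnarray}
-h\,\omega(1-\omega)^{-1-u},\nonumber\\
\frac{2h\,\omega}{1-\omega}\int_0^1dz\,z^u\,\frac{1-u+z\omega}{(1-z\omega)^{1+u}},\\
-\frac{2\omega}{1-u}\int_0^1dz\,z^{1+u}\left[\frac{1}{(1-z\omega)^{1+u}}-\frac{(1+u)(1-z)\omega}{(1-z\omega)^{2+u}}\right].\nonumber
\end{eqnarray}
Let $g_j(u)=\prod_{i=1}^{j-1}(1+u/i)$ and $g_0=0$. The coefficient of $\omega^{j-1}$ in the vertex integral is
\[
\frac{(1-u)g_j+g_{j-1}}{j+u}=\frac{2g_j}{j+u}-(g_j-g_{j-1}).
\]
The coefficient of $\omega^n$ in the sum of the graphs is therefore $hf_n$, with
\begin{equation}
f_n(u)=4\sum_{j=1}^n\frac{g_j}{j+u}-3g_n-\frac{(1+u)(2-u)\,g_n}{(n+u)(n+1+u)} .
\end{equation}
Differentiation with respect to $\ln Q^2$ removes the factor $1/u$ and the $Q^2$-independent subtractions. It leaves
\begin{equation}
K_k(n)=C_F\beta_0^k\,\kappa_k(n),\qquad \sum_{k\ge0}\kappa_k(n)\frac{u^k}{k!}=e^{5u/3}h(u)f_n(u).
\label{borel}
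\end{equation}

This formula passes several checks. The value $f_n(0)$ is $\gamma^{(0)}/C_F$. The values $f_n(1)=c_n$ and $f_n(2)$ reproduce the two power corrections in Eq.~(4.8) of Ref.~\cite{DW}. For $n=1$,
\begin{equation}
hf_1=-\frac{3u(1+u/3)}{(1-u^2)(1-u^2/4)},
\label{gls}
\end{equation}
in agreement with the result for the Gross--Llewellyn Smith sum rule \cite{BK}. For $n=3$, Eq.~(\ref{borel}) gives the terms $-6.2346\,n_f$, $7.2277\,n_f^2$ and $-0.43675\,n_f^3$ of $K_1$, $K_2$ and $K_3$. The same numbers follow from Refs.~\cite{RV,MRUVV}.

\medskip
\noindent{\bf Lemma 2.} {\it For every $k\ge1$, the points $(\kappa_0(n),\kappa_k(n))$, $n=1,2,\dots$, form a strictly convex polygon. For all $2\le n<m$,}
\begin{equation}
[\kappa_0,\kappa_k]_{nm}>3\,k!\,\big(\kappa_0(m)-\kappa_0(n)\big)>0,\qquad [\kappa_0,c]_{nm}>0 .
\label{lem2}
\end{equation}

\noindent{\it Proof.} Using $g_{n-1}=g_n(n-1)/(n-1+u)$, one finds for $n\ge2$
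\begin{eqnarray}
f_n-f_{n-1}=\frac{g_nP_n(u)}{(n-1+u)^2(n+u)(n+1+u)},\nonumber\\
P_n=4n^2(n-1)-(n-1)(3n^2-9n-4)u-9n(n-1)u^2\nonumber\\
\qquad\ -(8n-2)u^3-2u^4 .
\end{eqnarray}
At $u=0$ this difference is $4n/(n^2-1)>0$. Let $\rho_n(u)$ be the difference divided by its value at $u=0$. The slopes of the polygons are $k!$ times the Taylor coefficients of $e^{5u/3}h\rho_n$. So we must show that $e^{5u/3}h(\rho_{n+1}-\rho_n)$ has positive coefficients for all $k\ge1$.

Over a common denominator,
\begin{equation}
\rho_{n+1}-\rho_n=\frac{u\,g_{n-1}(u)\,R_n(u)}{4n(n^2-1)\prod_{r=n-1}^{n+2}(r+u)},
\end{equation}
where
\[
uR_n=n(n+2)(n-1+u)^2P_{n+1}-(n-1)(n+1)^2(n+2+u)P_n .
\]
The coefficients of $R_n$ are
\begin{eqnarray}
u^0:&\quad&(n-1)(4n^5+19n^4+18n^3+17n^2+30n+8),\nonumber\\
u^1:&&-3n^6+4n^5+53n^4+19n^3-30n^2+9n-4,\nonumber\\
u^2:&&-12n^5-23n^4+42n^3+32n^2-13n+4,\nonumber\\
u^3:&&-17n^4-43n^3+8n-2,\\
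u^4:&&-10n^3-24n^2-6n-2,\nonumber\\
u^5:&&-2n^2-4n .\nonumber
\end{eqnarray}
For $n\ge2$ the first is positive and the last four are negative. Their sum is
\begin{equation}
R_n(1)=n^6+7n^5+12n^4+7n^3-11n^2-28n-12>0 .
\end{equation}
Hence all partial sums are positive. These partial sums are the Taylor coefficients of $R_n/(1-u)$.

For $n\ge4$ the remaining factors are a positive constant, the polynomial $ug_{n-1}$ with non-negative coefficients, and
\begin{equation}
E(u)=\frac{e^{5u/3}}{(1-u/2)\prod_r(1+u/r)} .
\end{equation}
The product runs over at most four distinct integers $r\ge3$. In $\ln E$ the coefficient of $u$ is at least $13/6-19/20>0$. The coefficient of $u^k$, $k\ge2$, is $[2^{-k}+(-1)^k\sum_rr^{-k}]/k$. It is positive for even $k$. It is positive for odd $k$ as well, because
\[
\sum_r(2/r)^k\le8\,(3^{-3}+4^{-3}+5^{-3}+6^{-3})<1 .
\]
So $E$ has positive coefficients, and the claim follows for $n\ge4$.

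For $n=2,3$ we remove the factors with $r\le2$ from $E$ and combine them with $R_n/(1-u)$. For $n=2$ the factor with $r=1$ cancels, since
\[
R_2=(1+u)(712+118u-428u^2-174u^3-16u^4).
\]
The partial sums $e_i$ for the second factor of $R_2$, and for $R_3$, are
\[
712,\ 830,\ 402,\ 228,\ 212,\ \dots\quad{\rm and}\quad 6496,\ 9840,\ 6448,\ 3932,\ 3426,\ 3396,\ \dots
\]
with the last entry repeating. Division by $1+u/2$ turns them into $e_i'=e_i-e_{i-1}'/2$, namely
\[
712,\ 474,\ 165,\ 145.5,\ 139.25,\ \dots\quad{\rm and}\quad 6496,\ 6592,\ 3152,\ 2356,\ 2248,\ 2272,\ \dots
\]
Once $e_i$ is constant, the recursion preserves $0<e_i'<e_i$. All coefficients are thus positive, and convexity is proved.

Since $\kappa_0(1)=0$, convexity implies that $(\kappa_k(n)-\kappa_k(1))/\kappa_0(n)$ increases for $n\ge2$. Equivalently,
\[
[\kappa_0,\kappa_k]_{nm}>-\kappa_k(1)\,(\kappa_0(m)-\kappa_0(n)).
\]
By (\ref{gls}), the series $-e^{5u/3}hf_1$ dominates $3u(1+2u)/(1-u^2)$ term by term, so $-\kappa_k(1)\ge3\,k!$. Finally, $R_n(1)>0$ means that the points $(\kappa_0(n),c_n)$ also form a convex polygon. As $c_1=-4/3<0$, the same argument gives $[\kappa_0,c]_{nm}>0$. \hfill$\Box$

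\medskip
Now consider slopes at a single $Q^2$, for any finite set of moments $n\ge2$. Write $y=\beta_0a_s=1/\ln(Q^2/\Lambda^2)$, and let $y_N$ and $\Lambda_N$ be the fitted values at order $N$. Define
\[
s_k=[\kappa_0,\kappa_k]/[\kappa_0,c],\qquad t_k=[\kappa_k,c]/[\kappa_0,c].
\]
Lemma 2 gives $s_k\ge b\,k!$ with a constant $b>0$. The only singularities of (\ref{borel}) in $|u|\le1$ are simple poles at $u=\pm1$, so $s_k$ and $|t_k|$ are $O(k!)$. Taking the brackets of $D-T$ with $c$ and with $\kappa_0$ turns (\ref{fit}) into
\begin{eqnarray}
U_N(y_N)=y_0,\qquad A^{(N)}-A^{(0)}=\frac{C_F}{\beta_0}Q^2\,V_N(y_N),\nonumber\\
U_N(y)=y+\sum_{k=1}^Nt_ky^{k+1},\qquad V_N(y)=\sum_{k=1}^Ns_ky^{k+1}.
\label{UV}
\end{eqnarray}

\noindent{\bf Theorem 3.} {\it In the large-$\beta_0$ limit the following statements hold.

(a) If the coupling in the terms $k\ge1$ is held at any fixed positive value, then $A^{(N)}$ increases at every order and tends to $+\infty$.

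(b) Let the coupling be refitted in all terms, and let $y_0>0$ be sufficiently small. Then for every $1\le N\le2/y_0$, which is twice the order of the minimal term, there is exactly one fit with $0<y_N\le5y_0/4$. It satisfies
\begin{equation}
A^{(N)}-A^{(N-1)}=\frac{C_F}{\beta_0}Q^2s_N\,y_N^{N+1}\big(1+O(y_0)\big)\ge\frac{b'\Lambda_N^2}{\sqrt{N+1}} .
\label{all}
\end{equation}
The constant $b'>0$, the $O(y_0)$ bound and the required smallness of $y_0$ depend on the moments and on $\phi,\psi$, but not on $N$, $Q^2$ or the data.}

\medskip
\noindent{\it Proof.} In case (a) the second equation of (\ref{UV}) holds with $y$ fixed, and the claim follows from $s_k\ge b\,k!$.

In case (b), $ky\le5/2$ for $k\le N$ and $0<y\le5y_0/4$. With $k!\le e\sqrt k\,(k/e)^k$ we get
\begin{equation}
\sum_{k=1}^N(k+1)!\,y^k\le y\sum_{k\ge1}(k+1)k^{3/2}\Big(\frac{5}{2e}\Big)^{k-1}=O(y_0).
\end{equation}
Thus $U_N'=1+O(y_0)$ and $V_N'=O(y_0)$ on this interval, uniformly in $N$. The first estimate gives a unique root $y_N$. From
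\[
U_{N-1}(y_{N-1})-U_{N-1}(y_N)=t_Ny_N^{N+1}
\]
it also gives $|y_N-y_{N-1}|\le2|t_N|y_N^{N+1}$. Hence
\[
V_N(y_N)-V_{N-1}(y_{N-1})=\big(s_N+O(y_0)|t_N|\big)\,y_N^{N+1}.
\]
Since $|t_N|=O(s_N)$, this is the equality in (\ref{all}). For the lower bound, write $Q^2=\Lambda_N^2e^{1/y_N}$ and minimize over $y$:
\[
N!\,e^{1/y}y^{N+1}\ge N!\Big(\frac{e}{N+1}\Big)^{N+1}\ge\sqrt{\frac{2\pi}{N+1}} .
\]
The last step is Stirling's inequality. \hfill$\Box$

\medskip
In this range of orders $A_2'$ therefore changes sign at most once. No choice of $Q^2$ makes a step smaller than a fixed multiple of $\Lambda^2/\sqrt{N+1}$.

The ordering (\ref{main}) agrees with Eq.~(\ref{kps}) and with the positive N$^3$LO value of Ref.~\cite{KPS3}. The shift of $\alpha_s$ in (\ref{pred}) is in line with the N$^3$LO truncation error of about 1\% found for a model distribution in Ref.~\cite{vNV}. Note, however, that Refs.~\cite{KPS,KPSlong,KPS3} fit in $x$-space, truncate the coefficient function and the evolution factor separately, and change the running of $\alpha_s$ with the order. Their fits are not literally of the form (\ref{fit}), so the agreement with them is a comparison and not a consequence of the theorems. Our results also assume $\mu=Q$ and the IRR shape $c_n$, and they do not reduce the experimental error on $\alpha_s$.

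Within these assumptions, we conclude that a vanishing $A_2'$ at NNLO marks the passage of a monotonic sequence through zero. It is not evidence that the power correction has converged to zero. The shift (\ref{pred}) is comparable to the statistical error in Eq.~(\ref{kps}). It could be resolved with neutrino data that determine $A_2'$ several times more precisely than CCFR'97.

\end{document}
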